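\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Finite Universal Locally Toroidal Chiral Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chiral $4$-polytope is {\em locally toroidal\/} if its facets and vertex-figures are spherical or toroidal maps, not all spherical. Schulte and Weiss asked for the enumeration of the finite universal polytopes of this kind. We show that, apart from finitely many exceptions with explicitly bounded parameters, such a universal polytope is finite if and only if it has type $\{3,6,3\}$ and has the seven-vertex torus as its facet or the Heawood map as its vertex-figure. There are infinitely many of these finite polytopes. Their groups are quotients of a $2$-adic arithmetic group, and have $L_3(\ell)$ or $U_3(\ell)$ among their composition factors for almost every prime $\ell$.
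\end{abstract}

\section{Introduction}

A regular convex polytope is determined by its facet and its vertex-figure. Among abstract polytopes the same local data are usually shared by many polytopes, all covered by a single universal one, and a central task of the theory is to decide when this universal polytope exists and when it is finite. The first case beyond the classical one, proposed by Gr\"unbaum~\cite{gr}, is that of toroidal facets or vertex-figures. For regular polytopes it occupies three chapters of McMullen \& Schulte~\cite[Chs.~10--12]{arp}.

Much less is known for chiral polytopes, which have every possible rotation but no reflection. Finite examples exist in every rank $n\geq3$ (see Pellicer~\cite{pel}), but the locally toroidal ones of rank $4$ are among the oldest and most studied. They have been found by coset enumeration (Colbourn \& Weiss~\cite{cw}), by reducing groups of M\"obius transformations modulo ideals (Schulte \& Weiss~\cite{sw2}, Monson \& Weiss~\cite{mw}), and by mixing (Breda D'Azevedo, Jones \& Schulte~\cite{bjs}). The last two methods give finite quotients of the universal polytopes, but do not tell us whether these are themselves finite. The enumeration of the finite universal locally toroidal chiral polytopes is Problem~19 in the collection of Schulte \& Weiss~\cite{sw3}.

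As explained in \cite{sw3}, the problem arises only in rank $4$, where up to duality there are seven Schl\"afli types. Four of them, $\{4,4,3\}$ and $\{6,3,r\}$ with $r=3,4,5$, involve only one torus. These were settled, with one case left open, by G\"orner~\cite{go} in the language of hyperbolic link complements; only finitely many of the polytopes are finite. The other three types,
\[ \{4,4,4\},\qquad \{3,6,3\},\qquad \{6,3,6\}, \]
involve two independent tori. Here the Dehn filling theorems of Osin~\cite{os} and Groves \& Manning~\cite{gm} give infinite groups when both tori are sufficiently large. This leaves infinitely many pairs in which one torus is small and the other arbitrary.

In the present paper we treat these three types. Together with G\"orner's theorem, our results give the following answer (Theorem~\ref{main}). {\em With finitely many exceptions, a universal locally toroidal chiral polytope is finite if and only if it has type $\{3,6,3\}$ and has facets $\{3,6\}_{(2,1)}$ or vertex-figures $\{6,3\}_{(2,1)}$.} The parameters of the exceptions are explicitly bounded, although we do not list the exceptions themselves. In contrast with G\"orner's four types, there are infinitely many finite polytopes. Indeed,
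\[ \{\{3,6\}_{(n,0)},\{6,3\}_{(2,1)}\} \]
exists and is finite for every $n\notin\{1,2,3,5,8,13\}$. The reason is that the polytope with these vertex-figures and with planar facets has the Bruhat--Tits building of $PGL_3(\Q_2)$ as its $2$-skeleton, so that Margulis' normal subgroup theorem applies to its group.

Section~\ref{polgr} fixes the notation. In Section~\ref{rels} we derive criteria for a universal polytope to exist and be infinite, and in Section~\ref{skel} we describe the geometry of the $2$-skeleton. The next three sections deal with general vertex-figures, with the Heawood map, and with the remaining small tori. Section~\ref{enum} collects the results.

\section{Polytopes and groups}
\label{polgr}

We refer to \cite{arp,sw1} for the basic theory. Let $\{p,q,p\}$ be one of the three types above, and let $W=\langle\rho_0,\ldots,\rho_3\rangle$ be the Coxeter group $[p,q,p]$. Its rotation subgroup $W^+$ has generators $\sigma_i=\rho_{i-1}\rho_i$ and defining relations
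\begin{equation}
\label{rel}
\sigma_1^p=\sigma_2^q=\sigma_3^p=(\sigma_1\sigma_2)^2=(\sigma_2\sigma_3)^2=(\sigma_1\sigma_2\sigma_3)^2=1.
\end{equation}
Suppose that in some quotient of $W^+$ both $\langle\sigma_1,\sigma_2\rangle$ and $\langle\sigma_2,\sigma_3\rangle$ are rotation groups of polyhedra. Then this quotient is the rotation group of a chiral or directly regular $4$-polytope precisely when it has the {\em intersection property}
\begin{equation}
\label{ip}
\langle\sigma_1,\sigma_2\rangle\cap\langle\sigma_2,\sigma_3\rangle=\langle\sigma_2\rangle .
\end{equation}
By the {\em quotient criterion\/} \cite[Lemma 3.2]{bjs}, it is enough to verify (\ref{ip}) in a further quotient in which one of the two subgroups embeds.

We identify the translations of the plane tessellation $\{p,q\}$ with $\Z[\omega]$, where $\omega=i$ if $q=4$ and $\omega=e^{\pi i/3}$ otherwise. For $b,c\geq0$ we write $t=(b,c)$ for $b+c\omega$. The torus map $\{p,q\}_t$ is the quotient of $\{p,q\}$ by the ideal generated by $t$ (see \cite{cm}). We always assume that $|t|^2\geq3$, so that this map is a polyhedron. It is regular if $\bar t$ is an associate of $t$, and chiral otherwise, and we apply the same adjectives to $t$. The parameters $(b,c)$ and $(c,b)$ give mirror images, and all our statements about one apply equally to the other.

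The {\em width\/} $w(t)$ is the least number of steps leading from a vertex of $\{p,q\}$ to its image under a nonzero element of the ideal, where a step joins two vertices of a common face. Thus
\[ w(t)=\max(b,c)\ \mbox{ if } q=4,\qquad w(t)=b+c\ \mbox{ otherwise.} \]
If $w(t)\geq3$, then two distinct faces of the map meet in at most a vertex or an edge.

Now fix parameters $s$ and $t$, {\em at least one of them chiral}. Let $G=G_s$ be the quotient of $W^+$ by the normal closure of the translation $s$ of $\langle\sigma_2,\sigma_3\rangle$. In $G$ put
\[ P=\langle\sigma_1,\sigma_2\rangle,\qquad V=\langle\sigma_2,\sigma_3\rangle. \]
Let $N\leq P$ be the image of the ideal generated by $t$, let $K$ be its normal closure in $G$, and let $\Gamma(s,t)=G/K$. The universal chiral polytope
\[ \U(s,t)=\{\{p,q\}_t,\{q,p\}_s\} \]
exists when $\Gamma(s,t)$ is the group of a polytope with these facets and vertex-figures. By the quotient criterion, this holds as soon as it holds for some quotient of $\Gamma(s,t)$. Duality interchanges the roles of $s$ and $t$.

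\begin{LEM}
\label{regtest}
If $t$ divides $2^j3^k\,\bar t$ for some $j,k\geq 0$, then $t$ is regular.
\end{LEM}

\pf The primes $2$ and $3$ do not split in $\Z[\omega]$. Hence the two factors of any split prime occur in $t$ with the same exponent. \eop

\begin{LEM}
\label{maxcrit}
Let $\Lambda$ be a quotient of the rotation subgroup of a string Coxeter group of rank $4$ with middle entry $q$. Suppose that one of $\langle\sigma_1,\sigma_2\rangle$ and $\langle\sigma_2,\sigma_3\rangle$ is the rotation group of a torus map, with $\sigma_2$ of order $q$. Suppose that the other is a quotient of the rotation group $B$ of a polyhedron, in which $\langle\sigma_2\rangle$ is a maximal subgroup of order $q$. Then $B$ embeds in $\Lambda$, and (\ref{ip}) holds.
\end{LEM}

\pf The group $\Lambda$ is generated by the involutions $\sigma_1\sigma_2$, $\sigma_2\sigma_3$ and $\sigma_1\sigma_2\sigma_3$. The torus group has a cyclic quotient of order $4$ or $6$, so it is a proper subgroup of $\Lambda$. Its preimage in $B$ is therefore proper, and hence equals $\langle\sigma_2\rangle$. This preimage contains the kernel of $B\to\Lambda$, and it embeds in $\Lambda$. \eop

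\section{Relations among translations}
\label{rels}

In this section we assume that $P$ is the full infinite group $[p,q]^+$, that $V=[q,p]^+_s$, and that $P\cap V=\langle\sigma_2\rangle$. We call the cosets $gP$ {\em facets\/} and the cosets $gV$ {\em vertices}; a vertex lies in a facet if the two cosets meet. For $F=gP$ put $N_F=gNg^{-1}\cong\Z^2$. These groups generate $K$. Let $A$ be the abelian group obtained from $\bigoplus_F N_F$ by identifying $n\in N_F$ with $knk^{-1}\in N_{kF}$ for all $k\in K$.

A {\em relation\/} of length $m$ consists of facets $F_0,\ldots,F_m$ and elements $n_i\in N_{F_i}$ $(1\leq i\leq m)$ such that
\[ k=n_1n_2\cdots n_m \]
maps some vertex $v$ of $F_0$ to a vertex of $F_0$. It is {\em closed\/} if $kF_0=F_0$. It is {\em harmless\/} if $k\in N_{F_0}$ and $k=n_1+\cdots+n_m$ in $A$, and {\em harmful\/} otherwise.

\begin{LEM}
\label{crit}
{\rm(a)} If every relation is harmless, then $\U(s,t)$ exists.\\
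{\rm(b)} If every closed relation is harmless, then $K\cap P=N$, and $\U(s,t)$ is infinite provided that it exists.
\end{LEM}

\pf Under the hypothesis of (a) we have $K\cap PV=N$. Hence $K\cap P=N$ and $K\cap V=1$. If $g\in P$ and $g'\in V$ agree modulo $K$, then $gg'^{-1}\in N$, so $g'\in P\cap V=\langle\sigma_2\rangle$. This proves (a).

The first assertion of (b) is immediate. It shows that the stabilizer of $F$ in $K$ is the abelian group $N_F$, so $A$ is the direct sum of one group $N_F$ for each $K$-orbit of facets. Since an equation $n_1\cdots n_m=1$ is a closed relation, the maps $N_F\to A$ extend to a homomorphism $K\to A$.

Suppose that $\U(s,t)$ exists and is finite. The finite subgroups of $W^+$ then embed in $\Gamma(s,t)$, so the preimage of $K$ in $W^+$ is torsion-free. It is therefore the fundamental group of an orientable hyperbolic $3$-manifold of finite volume. Cut off the cusps to obtain a compact manifold $M$, with one boundary torus for each facet and each vertex of $\U(s,t)$. Projecting $A$ onto one summand gives a homomorphism $\pi_1(M)\to\Z^2$ which is an isomorphism on one boundary torus and trivial on all the others. The cup product of its two components is then nonzero on $\partial M$. This is impossible, since $\partial M$ is null-homologous in $M$. \eop

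It is useful to view a relation topologically. Let $D$ be a disc with $m$ punctures and a base point $*$ on its boundary. Sending the standard generators to $n_1,\ldots,n_m$ defines the {\em holonomy\/} $\pi_1(D,*)\to K$. In the universal cover of $D$ we label the lifts of the $i$-th puncture, equivariantly, by translates of $F_i$, and the lifts of $\partial D\setminus\{*\}$ by translates of $F_0$. Labels at the two ends of an arc are always compared along a lift of the arc. A different choice of standard generators permutes the $n_i$ and replaces them by conjugates in $K$, so it changes neither $k$ nor the sum in $A$.

\begin{LEM}
\label{arcs}
Take a harmful relation of least length $m$, either among all relations or among the closed ones. Then each $n_i\neq1$. Moreover, a simple arc in $D$ has different labels at its two ends if\\
{\rm(a)} it joins two different punctures, or a puncture to the boundary; or\\
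{\rm(b)} it joins a puncture or the boundary to itself, and cuts off a disc which avoids $*$ and has between $1$ and $m-1$ punctures in its interior.
\end{LEM}

\pf A trivial $n_i$ could be omitted. Suppose that an arc has label $F$ at both ends. If it joins two punctures, these can be replaced by one, whose holonomy is the product of two elements of $N_F$. If it joins a puncture to the boundary, then $k=nk'$, where $n\in N_{F_0}$ belongs to that puncture and $k'$ to the others. Here $k'v\in F_0$, and $k'$ stabilizes $F_0$ if $k$ does. In both cases we obtain a shorter harmful relation.

In case (b) the holonomy around the smaller disc stabilizes $F$. This disc represents a shorter closed relation, which must be harmless. We may therefore replace it by a single puncture labelled $F$, and are back in case (a). \eop

\section{The 2-skeleton}
\label{skel}

In this section we assume that
\begin{equation}
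\label{girth}
w(s)\geq3,\quad\mbox{and } s\neq(3,0) \mbox{ if } q=4.
\end{equation}
Let $X$ be the edge graph of the vertex-figure $\{q,p\}_s$. If $s=(b,c)$, its shortest non-contractible cycles have length $b+c$ when $q=3$ or $4$, and $2(b+c)$ when $q=6$. Thus $X$ has girth $q$.

\begin{LEM}
\label{cat}
The assumptions of Section~\ref{rels} hold, and $G$ acts on a {\rm CAT(0)} complex $Y$ of regular euclidean $p$-gons, with vertex set $G/V$ and with vertex links isomorphic to $X$. Each facet spans a convex subcomplex isomorphic to the tessellation $\{p,q\}$. The facets at a vertex correspond bijectively to the faces of $\{q,p\}_s$, and two distinct facets meet in at most a vertex, an edge or a single $p$-gon.
\end{LEM}

\pf Put $\eta=\sigma_2\sigma_3$ and $\theta=\sigma_1\sigma_2\sigma_3$. By (\ref{rel}), $G$ is the colimit of a triangle of groups with trivial face group and with edge groups $\langle\sigma_3\rangle$, $\langle\eta\rangle$, $\langle\theta\rangle$. The vertex groups are $[q,p]_s^+=\langle\sigma_3,\eta\rangle$ and the two dihedral groups $\langle\sigma_3,\theta\rangle$ and $\langle\eta,\theta\rangle$ of order $2p$. Their coset graphs have girths $2q$, $4$ and $2p$, so the angles are $\pi/q$, $\pi/2$ and $\pi/p$, with sum $\pi$. By the theorem of Gersten and Stallings (see \cite{st} or \cite[Ch.~II.12]{bh}), the vertex groups embed in $G$ and the development is CAT(0). It is the barycentric subdivision of the required complex $Y$.

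The natural map from the plane $\{p,q\}$ to $Y$ sends each vertex link onto the boundary of a face of $\{q,p\}_s$. As $X$ has girth $q$, this map is a local isometry, and hence an embedding with convex image \cite[II.4.14]{bh}. It follows that $P\cong[p,q]^+$ and $P\cap V=\langle\sigma_2\rangle$, which also gives the stated bijection. Finally, the intersection of two distinct facets is a convex, hence connected, subcomplex. Each of its vertex links is empty, a point or a single edge, since $w(s)\geq3$. This proves the last assertion. \eop

A {\em bypass\/} of a face $f$ of $\{q,p\}_s$ is a path in $X$ of positive length, without backtracking, whose ends lie on $f$ but whose first and last edges do not.

\begin{LEM}
\label{local}
Suppose in addition that $s\neq(2,1)$ if $q=6$.\\
{\rm(a)} Every bypass has length at least $q/2$. Equality occurs only for $\{4,4\}_{(3,1)}$, where each vertex of $f$ starts exactly one bypass of length $2$.\\
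{\rm(b)} Let $q\neq3$, and suppose that two faces with a common vertex are joined by an edge belonging to neither. Then $q=4$ and $s=(3,1)$ or $(3,2)$.
\end{LEM}

\pf A bypass and the shorter arc of $f$ between its ends together contain a cycle, which gives the inequality in (a). In case of equality they form a $q$-cycle, half of which runs along $f$. This cycle is not a face, so it is non-contractible. For $q=6$ we would have $s=(3,0)$; but then the shortest non-contractible cycles are zigzags, and do not contain three consecutive edges of a face. For $q=4$ we have $s=(4,0)$ or $(3,1)$, and in the first case these cycles are straight. If $s=3+i$ and $f$ has vertices $0,1,1+i,i$, the only bypass of length $2$ from $0$ is $0,-1,-2\equiv1+i$.

For (b), lift the two faces and the edge to the plane. When $q=6$, the centres of faces with a common vertex are at distance $0$ or $1$, and those of faces joined by an outside edge are at distance $\sqrt3$. Hence the ideal of $s$ contains a nonzero element of norm at most $7$, contrary to assumption. When $q=4$, the corresponding differences of centres have coordinates in $\{0,\pm1\}$, or are $(2,0)$ or $(2,1)$ up to symmetry. As $w(s)\geq3$, it follows that $s=(3,j)$ with $j\leq2$. \eop

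\section{Chiral 4-polytopes with large facets}
\label{large}

We now show that long facet translations satisfy only harmless relations. The proof uses pictures and a distribution of curvature, in the manner of small cancellation theory (compare Bogley \& Pride~\cite{bp}).

\begin{THM}
\label{generic}
Let $s$ satisfy (\ref{girth}), with $s\neq(2,1)$ if $q=6$. Suppose that
\[ w(t)\geq\left\{\begin{array}{rl}
15 & \mbox{if } q=4 \mbox{ and } s=(3,1),\\
8 & \mbox{if } q=4 \mbox{ and } s=(3,2),\\
6 & \mbox{otherwise.}
\end{array}\right. \]
Then $\U(s,t)$ exists and is infinite.
\end{THM}

\pf By Lemma~\ref{crit} it suffices to show that there is no harmful relation.

A {\em picture\/} of a relation consists of finitely many disjoint discs in $D$, together with disjoint simple arcs and circles, the arcs ending on these discs or on $\partial D\setminus\{*\}$. There is one disc around each puncture, called an {\em inner hole}; the other discs are {\em cells}. We complete $D$ to a sphere by an {\em outer hole}. The components of the complement are the {\em regions}, and a {\em corner\/} is a segment of the boundary of a cell or hole between consecutive ends of arcs. The lifts of the regions to the universal cover are labelled equivariantly by vertices of $Y$, subject to three rules. The labels on the two sides of an arc or circle are adjacent in $Y$; those around a cell run once around a $p$-gon; and those along a hole lie in the facet which labels it.

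Every relation has a picture. Indeed, represent each $n_i$ by a path in $F_i$ from a vertex to its image, join these paths to $v$, and close up their product by a path in $F_0$. Since $Y$ is simply connected, the resulting loop bounds a van Kampen diagram. Its dual, glued up along the joining paths, is a picture.

Among all pictures of harmful relations choose one with the fewest holes, then the fewest cells, and then the fewest arcs and circles. It has at least one inner hole, and it has the following properties.

\smallskip
(i) {\em No arc joins a cell to a hole whose facet contains the $p$-gon of the cell.} Otherwise the cell could be absorbed into the hole.

(ii) {\em No arc has cells with the same $p$-gon at its two ends.} Two different cells of this kind would cancel. If the arc joins a cell to itself, the holonomy $h$ of the resulting loop stabilizes the $p$-gon, so it has finite order. Also $h\neq1$, since a $p$-gon does not repeat an edge. The loop then encloses a picture with fewer cells, whose boundary labels lie in a facet, and whose relation is harmful because the groups $N_F$ are torsion-free.

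(iii) {\em If a disc region avoiding $*$ has just two corners, both at holes and at least one at an inner hole, then the two holes have different labels.} Apply Lemma~\ref{arcs} to an arc crossing the region. The only case not covered there is that of a loop enclosing no puncture, and then everything inside the loop could be erased.

\smallskip
Similarly, no disc region avoiding $*$ is bounded by a circle, or has a single corner which lies at a hole.

Call a region {\em ordinary\/} if it is a disc and avoids $*$. At the vertex labelling such a region, the arcs on its boundary give vertices of $X$, the cell corners give edges of $X$, and the hole corners give faces of $\{q,p\}_s$. Call a hole corner {\em thin\/} if its region is ordinary and has just two corners, both at holes. Call it {\em tight\/} if its region is ordinary and its other corners are exactly $q/2$ cell corners. All other hole corners are {\em good}.

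Let $\varepsilon=\pi/4$ in the first two cases of the theorem, and $\varepsilon=\pi/3$ in the third. Assign the angle $2\pi/q$ to each cell corner, $\pi-\varepsilon$ to each good corner of an inner hole, and $\pi$ to every other corner. Define the curvature of a cell or hole, and of a region $R$, to be
\[ 2\pi-\sum(\pi-\alpha)\qquad\mbox{and}\qquad 2\pi\chi(R)-\sum\alpha, \]
respectively, where $\alpha$ runs over the angles at its corners. By Euler's formula the total curvature is $4\pi$. Each cell has curvature $0$, the outer hole has curvature $2\pi$, and the region containing $*$ has curvature at most $\pi$. We obtain a contradiction by showing that nothing else has positive curvature.

This is clear for a region which is not a disc. Consider an ordinary region with $h$ hole corners and $j$ cell corners. If $h=0$, then (ii) gives a closed path in $X$ without backtracking, so $j\geq q$. If $h=1$, then (i) and (ii) give a bypass. By Lemma~\ref{local}(a), either the hole corner is tight and the angle sum is $2\pi$, or $j>q/2$ and the cell corners contribute at least $4\pi/3$. If $h=2$ and $j=0$, both angles are $\pi$. If $h=2$ and $j=1$, then (i) and Lemma~\ref{local}(b) show that $\varepsilon=\pi/q$, so the angle sum is at least $2\pi$. The same bound is immediate if $h=2$ and $j\geq2$, or if $h\geq3$.

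Finally, consider an inner hole with label $F$. A thin and a tight corner cannot be consecutive, since the arc between them would lead both to a hole and to a cell. Along a run of thin corners all arcs lead to the same lifted hole, whose label $F'$ differs from $F$ by (iii). The labels of these corners, and of the two corners flanking the run, lie in $F\cap F'$, and hence in one $p$-gon of $F$. In particular, not all corners are thin, since the holonomy is a non-trivial translation.

Tight corners occur only for $\{4,4\}_{(3,1)}$, and here chirality prevents two of them from being consecutive. To see this, let $e$ be the edge of $F$ given by the arc between them. Four squares contain $e$, and two of these lie outside $F$. By the uniqueness in Lemma~\ref{local}(a), a tight corner at a given end of $e$ determines which of these two is the square of the adjacent cell. The half-turn in $G$ which preserves $F$ and reverses $e$ interchanges the two squares. Thus the two ends of $e$ require different squares.

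It follows that the labels of successive good corners are at most one step apart in $F$, or at most two steps for $\{4,4\}_{(3,1)}$. The holonomy of the hole is a non-trivial element of $N_F$, so there are at least $w(t)$ good corners, or at least $w(t)/2$, respectively. In every case there are at least $2\pi/\varepsilon$, and the hole has non-positive curvature. \eop

\section{Chiral 4-polytopes with Heawood vertex-figures}
\label{heawood}

Now let the type be $\{3,6,3\}$ and let $s=(2,1)$. Then $X$ is the Heawood graph, the incidence graph of the projective plane of order $2$, and Lemma~\ref{local} fails. We begin by identifying $G$. The hermitian space used below is that of Mumford~\cite{mu}; for chamber-transitive $2$-adic lattices and their finite quotients see also K\"ohler, Meixner \& Wester~\cite{kmw}.

Let $\zeta=e^{2\pi i/7}$ and $\lambda=\zeta+\zeta^2+\zeta^4$, so that $\lambda+\bar\lambda=-1$ and $\lambda\bar\lambda=2$. Put $\mu=\bar\lambda/\lambda$. Regard $L=\Q(\zeta)$ as a $3$-dimensional space over $\Q(\lambda)$, with the hermitian form ${\rm Tr}_{L/\Q(\lambda)}(x\bar y)$. The elements $1,\zeta,\zeta^2$ form a $\Z[\lambda]$-basis of $\Z[\zeta]$, with Gram determinant $7$.

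Let $\varphi$ be the field automorphism $\zeta\mapsto\zeta^2$, and let $\kappa_j(x)=\zeta^j\bar x$. Let $\theta$ be the conjugate-linear map which fixes $\zeta$ and interchanges $\zeta^2$ and $\zeta^4$. The basis $\zeta,\zeta^2,\zeta^4$ has a circulant Gram matrix with first row $(3,\bar\lambda,\lambda)$, so $\theta$, like $\kappa_j$, carries the form to its conjugate. Composing from right to left, put
\begin{equation}
\label{gens}
\sigma_1=\theta\kappa_4,\qquad \sigma_2=\kappa_4\varphi,\qquad \sigma_3=\varphi^{-1}.
\end{equation}
Then $\sigma_1\sigma_2=\theta\varphi$, $\sigma_2\sigma_3=\kappa_4$ and $\sigma_1\sigma_2\sigma_3=\theta$ are involutions. The elements $\sigma_2$ and $\sigma_3$ have orders $6$ and $3$, and act on the exponents of $\zeta$ as generators of the affine group of order $42$. This is the group of $\{6,3\}_{(2,1)}$; by symmetry it does not matter which of the two mirror forms occurs. Since $1+\zeta^2+\zeta^3=\bar\lambda\zeta^4$, the linear map $\sigma_1^{-1}$ acts by
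\[ \zeta\mapsto\zeta^3,\qquad \zeta^4\mapsto\zeta^2\mapsto1\mapsto\mu\zeta^4 . \]
Its cube is therefore the scalar $\mu$. Thus (\ref{gens}) defines a representation of $G$ by linear and conjugate-linear maps, modulo scalars. Let $G^0$ be the subgroup of index $2$ which acts linearly.

\begin{LEM}
\label{building}
The complex $Y$ is isomorphic to the Bruhat--Tits building $\mathcal B$ of $PGL_3(\Q_2)$, and $G^0$ is a cocompact lattice in $PGL_3(\Q_2)$.
\end{LEM}

\pf The prime $2$ splits in $\Q(\lambda)$, and the form identifies each of the completions $L_\lambda$ and $L_{\bar\lambda}$ with the dual of the other. The vertices of $\mathcal B$ are the homothety classes of lattices in $L_\lambda\cong\Q_2^3$. A conjugate-linear element of $G$ maps $L_\lambda$ to $L_{\bar\lambda}$, and acts on $\mathcal B$ by sending a lattice to the dual of its image. In this way all of $G$ acts on $\mathcal B$.

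The lattice $\Z[\zeta]$ is self-dual at $2$, so it gives a vertex $v_0$ fixed by $V$. The link of $v_0$ is the incidence graph of the projective plane on $\Z[\zeta]/(\lambda)=\mathbb F_8$. Multiplication by $\zeta$ and the map $\varphi$ generate a group which is regular on the $21$ flags of this plane, and $\kappa_4$ interchanges points and lines. Hence $V$ is regular on the directed edges of the link.

The lattice spanned by $\zeta,\zeta^2,\zeta^4$, or equivalently by $\lambda,\zeta,\zeta^2$, is preserved by $\varphi$ and $\theta$. At $\lambda$ it has index $2$ in $\Z[\zeta]$ and defines a neighbour $v_1$ of $v_0$, while at $\bar\lambda$ it agrees with $\Z[\zeta]$. Thus $\varphi$ fixes $v_1$, and $\theta$ interchanges $v_0$ and $v_1$. The element $\sigma_1$ of order $3$ maps $v_0$ to $v_1$, so the orbit $\{v_0,v_1,\kappa_4v_1\}$ is a triangle of $\mathcal B$, preserved by $\kappa_4$ and $\theta$.

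We obtain a $G$-equivariant map $Y\to\mathcal B$. Since $V$ is also regular on the directed edges of $X$, this map is an isomorphism on vertex links. It is therefore a covering, and $\mathcal B$ is simply connected, so it is an isomorphism. Finally, $G$ acts on $Y$ faithfully and vertex-transitively, with finite stabilizers. \eop

\begin{THM}
\label{finite}
For the type $\{3,6,3\}$ and $s=(2,1)$, the group $\Gamma(s,t)$ is finite for every $t$.
\end{THM}

\pf By Margulis' normal subgroup theorem \cite[Ch.~IV]{ma}, every non-trivial normal subgroup of a lattice in $PGL_3(\Q_2)$ has finite index. The group $K$ contains $N\cong\Z^2$ by Lemma~\ref{cat}, so this applies to $K\cap G^0$. \eop

It remains to show that these groups do not all collapse. Consider the odd integers
\[ u_n=(\lambda^n-\bar\lambda^n)/(\lambda-\bar\lambda)\qquad(n\geq1), \]
which satisfy $u_1=1$, $u_2=-1$ and $u_{n+1}=-u_n-2u_{n-1}$.

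\begin{THM}
\label{exist}
For every $n\notin\{1,2,3,5,8,13\}$, the universal chiral polytope $\{\{3,6\}_{(n,0)},\{6,3\}_{(2,1)}\}$ exists and is finite. Every odd prime $\ell$ divides $u_n$ for infinitely many $n$. If $\ell$ divides $u_n$ and lies outside a fixed finite set, then the group of the polytope has a composition factor $L_3(\ell)$ when $\ell\equiv1,2,4\bmod7$, and $U_3(\ell)$ otherwise.
\end{THM}

\pf The maps (\ref{gens}) preserve $\Z[\zeta,\frac12]$, so they can be reduced modulo any odd integer $m>1$. Let $\Lambda_m$ be the resulting quotient of $G$, again taken modulo scalars.

The product $\tau=\sigma_2^3\cdot\sigma_1\sigma_2=\kappa_5\theta\varphi$ of two half-turns is a unit translation of the facet. It fixes $\zeta$ and $\zeta^4$, and maps $\zeta^2$ to $\zeta^3$. Modulo the span of $\zeta$ and $\zeta^4$ we have $\zeta^2\equiv\lambda$ and $\zeta^3\equiv\bar\lambda$. Hence $\tau=1+E$ is a complex reflection with eigenvalue $\mu$. The translation $\tau'=\sigma_2^2\tau\sigma_2^{-2}=1+E'$ is another such reflection, fixing $1$ and $\zeta^5$, and $\tau,\tau'$ generate all translations of the facet. They commute up to a scalar, which must be $1$ in view of their eigenvalues. As their mirrors differ, $EE'=0$, and so
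\[ \tau^b\tau'^{\,c}=1+\lambda^{1-b}u_bE+\lambda^{1-c}u_cE'\qquad(b,c\geq1). \]

Modulo any odd prime of $\Z[\lambda]$ we have $E\neq0$, since $E\zeta^2=\zeta^3-\zeta^2$, and hence also $E'\neq0$. As $1,\zeta,\zeta^4$ is a basis, $E(1)\neq0=E'(1)$. Since $E$ and $E'$ have rank $1$, it follows that $1,E,E'$ are linearly independent modulo every such prime. Consequently $\tau^b\tau'^{\,c}$ is trivial in $\Lambda_m$ if and only if $m$ divides both $u_b$ and $u_c$. The translations which become trivial therefore form the ideal of $(k,0)$, where $k$ is the order of $\tau$ in $\Lambda_m$.

Take $m=|u_n|$. Then $k$ divides $n$, and $|u_k|=|u_n|$. For $n>30$, the theorem of Bilu, Hanrot \& Voutier~\cite{bhv} provides a prime dividing $u_n$ but no earlier term, so $m>1$ and $k=n$. For $n\leq30$ the values of $|u_n|$ are
\[ \begin{array}{l}
1,\ 1,\ 1,\ 3,\ 1,\ 5,\ 7,\ 3,\ 17,\ 11,\ 23,\ 45,\ 1,\ 91,\ 89,\ 93,\ 271,\ 85,\ 457,\ 627,\\
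287,\ 1541,\ 967,\ 2115,\ 4049,\ 181,\ 8279,\ 7917,\ 8641,\ 24475,
\end{array} \]
and the same conclusion holds unless $n\in\{1,2,3,5,8,13\}$.

The kernel of $P\to\Lambda_m$ contains no non-trivial rotation, since its commutator with $\tau$ would be a nonzero translation of length at most $2$. Thus the image of $P$ is $[3,6]^+_{(n,0)}$. As $\langle\sigma_2\rangle$ has index $7$ in $V$, Lemma~\ref{maxcrit} shows that $\Lambda_m$ is the group of a polytope with the required facets and vertex-figures. So the universal polytope exists, and it is finite by Theorem~\ref{finite}.

An odd prime $\ell$ divides $u_n$ precisely when $\tau^n$ is trivial in the finite group $\Lambda_\ell$, which is then a quotient of $\Gamma(s,(n,0))$. By Lemma~\ref{building} and the Borel density theorem, the commutators of the isometries representing $G^0$ generate a Zariski-dense subgroup of the $\Q$-group $SU(L)$. By the strong approximation theorem of \cite{mvw}, this subgroup maps onto the group of $\mathbb F_\ell$-points of $SU(L)$ for almost all $\ell$. The latter is $SL_3(\ell)$ or $SU_3(\ell)$, according as $\ell$ splits or is inert in $\Q(\sqrt{-7})$. \eop

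\section{The remaining small tori}
\label{small}

Eight vertex-figures are excluded by (\ref{girth}). All but $\{4,4\}_{(2,1)}$ are regular, and then $G$ has index $2$ in the corresponding quotient $\widehat G$ of $W$. It is convenient to let $r_0,\ldots,r_3$ denote $\rho_0,\ldots,\rho_3$ in either the given or the reverse order.

For the type $\{4,4,4\}$ we use a twisting decomposition of the kind employed in \cite[Ch.~10]{arp}. Put
\[ a_1=r_0,\quad a_2=r_1r_0r_1,\quad b_1=r_1r_2r_1,\quad b_2=r_2,\quad c_i=r_3b_ir_3 . \]
Then $[4,4,4]=H\rtimes\langle r_1,r_3\rangle$, where $H$ is the Coxeter group whose diagram is the hexagon
\[ a_1,\ b_1,\ c_2,\ a_2,\ b_2,\ c_1 \]
with all branches marked $\infty$. Here $r_1$ interchanges the subscripts, and $r_3$ interchanges $b_i$ and $c_i$. The elements $a_1b_1$ and $a_2b_2$ are the unit translations of $\langle r_0,r_1,r_2\rangle$, while $b_1c_2$ and $b_2c_1$ are the diagonal translations of $\langle r_1,r_2,r_3\rangle$.

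\begin{THM}
\label{threezero}
For the type $\{4,4,4\}$ and $s=(3,0)$, the polytope $\U(s,t)$ exists and is infinite whenever $|t|^2\geq79$.
\end{THM}

\pf Take $r_i=\rho_{3-i}$. Then $\widehat G$ is obtained by marking the four branches at $a_1$ and $a_2$ with $3$. The intersection property of parabolic subgroups shows that the assumptions of Section~\ref{rels} hold.

Let $\alpha_i,\beta_i,\gamma_i$ be the simple roots, of norm $2$, so that adjacent roots have product $-1$ or $-2$. The vectors $\beta_1+\gamma_2$ and $\beta_2+\gamma_1$ both have product $-1$ with $\alpha_1,\alpha_2$, and $0$ with the other simple roots. Identify them to a single null vector $u$. The resulting $5$-dimensional space has signature $(4,1)$, since $\alpha_1,\beta_1,\alpha_2,\beta_2$ span a definite subspace. Thus $\widehat G$ acts on hyperbolic $4$-space.

The linear form $-(u,\cdot)$ lies in the closed fundamental chamber, so by Tits' theorem the stabilizer of $u$ is $\langle r_1,r_2,r_3\rangle$. The facets therefore correspond to the vectors in the orbit of $u$. Each of these maps the root lattice onto $\Z$, so no two are proportional, and their mutual products are negative integers. It follows that the horoballs $-(x,gu)<1/\sqrt2$ are disjoint. On the boundary of the horoball at $u$, the mirrors of $b_1$ and $c_2$ are at distance $1/2$, as are those of $b_2$ and $c_1$. So the two diagonal translations act there as orthogonal translations of length $1$. The square of any $n\in N$ is a product of these, and hence each $n\neq1$ moves every point of the horosphere a distance at least $|t|/\sqrt2>2\pi$ within it.

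We now use the area argument of Agol~\cite{ag} and Lackenby~\cite{la}. Take a harmful closed relation of least length $m$. Then $m\geq2$, since a parabolic element fixes only one point at infinity. Shrink $\partial D$ to a further puncture, and triangulate the resulting surface $S$ by arcs joining distinct punctures. By Lemma~\ref{arcs} the three labels of each triangle are distinct, so they span an ideal triangle in hyperbolic space. This gives $S$ a hyperbolic metric of area $2\pi(m-1)$, together with an equivariant map from its universal cover to hyperbolic space which does not increase distances. The metric is complete, because the holonomy at each puncture preserves horospheres.

At each puncture take the horodisc which maps into the corresponding horoball, with depths agreeing far out in the cusp. These horodiscs are embedded and disjoint in $S$. Otherwise, shrink them all by the same positive distance until they just touch. The geodesic through a point of contact is then an essential simple arc with the same label at both ends, contrary to Lemma~\ref{arcs}. The area of a cusp neighbourhood equals the length of its boundary, which exceeds $2\pi$ at each of the $m$ original punctures. This is more than the area of $S$ allows.

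Thus all closed relations are harmless, and $K\cap P=N$. Since $\langle\sigma_2\rangle$ is maximal in $[4,4]^+_{(3,0)}$, the theorem follows from Lemmas~\ref{maxcrit} and~\ref{crit}(b). \eop

The graph of $\{4,4\}_{(2,2)}$ is $K_{4,4}$. In this case $G$ is virtually a direct product, and the outcome is quite different from that in Section~\ref{heawood}.

\begin{THM}
\label{twotwo}
For the type $\{4,4,4\}$, with $s=(2,2)$ and $t=(b,c)$ chiral, the polytope $\U(s,t)$ exists if and only if $d=\gcd(b,c)\geq4$. It is then infinite.
\end{THM}

\pf Take $r_i=\rho_i$. In $\widehat G$ the branches $b_1c_2$ and $b_2c_1$ are deleted, so $H$ becomes $H_1\times H_2$ with $H_i=\langle a_i,b_i,c_i\rangle$. Put $x_i=a_ib_i$ and $y_i=a_ic_i$. The even subgroup of $H_i$ is $H_i^+=\langle x_i,y_i\mid (x_i^{-1}y_i)^2\rangle$, and $N$ is generated by $x_1^bx_2^c$ and $x_1^{-c}x_2^b$. Hence, modulo $K$, the element $x_i^d$ is central in $H_i^+$. Conjugation by $r_3a_1\in G$ shows that $y_i^d$ is central too, and that $y_1^{-b}y_2^c\in K$.

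Let $\Delta=\langle x,y\mid x^d,\,y^d,\,(x^{-1}y)^2\rangle$. If $d\leq3$, its order divides $12$. By transfer to the centre, $g\mapsto g^{12}$ is then a homomorphism on the image of $H_i^+$, so $x_i^{12}\equiv y_i^{12}$ modulo $K$. Thus $x_1^{-12b}x_2^{12c}\in K$. If the polytope existed, $t$ would divide $12\bar t$, contrary to Lemma~\ref{regtest}.

If $d\geq4$, then $\Delta$ is an infinite triangle group, and $H_2(\Delta,\Z)$ has rank $1$. Write $\Delta=\Phi/R$ with $\Phi$ free on $x,y$. By Hopf's formula $R/[\Phi,R]$ has rank $3$, so it is free abelian on the three relators. Consequently, if we merely make $x_i^d$ and $y_i^d$ central in $H_i^+$, we obtain a quotient of $G$ with a normal subgroup
\[ \langle x_1^d,x_2^d\rangle\times\langle y_1^d,y_2^d\rangle\cong\Z^2\times\Z^2 . \]
The even elements of $H\langle r_1\rangle$ act on each factor by rotations through multiples of $\pi/2$, and the other elements of $G$ interchange the two factors. So the normal closure of $N$ is the product of $N$ with a subgroup of the second factor. It follows that the facet group of $\Gamma(s,t)$ is $[4,4]^+_t$.

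Factoring out all of $\Z^2\times\Z^2$ gives the even subgroup of the infinite group $([d,d]\times[d,d])\rtimes\langle r_1,r_3\rangle$. There $V$ embeds and (\ref{ip}) holds, by the intersection property of parabolic subgroups. The quotient criterion completes the proof. \eop

\begin{THM}
\label{rest}
{\rm(a)} For the type $\{4,4,4\}$ and $s=(2,1)$, the order of $G$ divides $480$.\\
{\rm(b)} For the type $\{6,3,6\}$ and $s=(2,0)$, the polytope $\U(s,t)$ exists for every chiral $t$, and is finite just for $t=(2,1)$, $(3,1)$, $(3,2)$ and $(4,1)$.\\
{\rm(c)} No polytope $\U(s,t)$ with $t$ chiral exists for the type $\{4,4,4\}$ with $s=(2,0)$, the type $\{6,3,6\}$ with $s=(1,1)$, or the type $\{3,6,3\}$ with $s=(1,1)$ or $(2,0)$.
\end{THM}

\pf (a) The unit translation $x=\sigma_2\sigma_3^{-1}$ satisfies $x^5=1$ and $\sigma_3x\sigma_3^{-1}=x^{\pm2}$. The involution $z=\sigma_3^2\cdot\sigma_1\sigma_2\sigma_3$ inverts $\sigma_3$, and $xz=\sigma_1^{-1}$. Put $y=zxz$. Then $\langle x,y\rangle$ is normal in $G$, with index dividing $8$. We have $(xy)^2=1$, and conjugation by $\sigma_3$ gives $(x^2y^3)^2=1$. Therefore
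\[ y^{-1}xy^{-1}=y^3x^{-1}y^3=x^{-2}y^2x^2y^3=x^{-2}y^{-1}x^{-2}=x^{-1}yx^{-1}, \]
so $(xy^{-1})^3=1$. Thus $\langle x,y\rangle$ is a quotient of the rotation group of the map $\{5,5\mid3\}$, which has order $60$ (see \cite{cm}).

In (b) and (c) take $r_i=\rho_{3-i}$.

(b) The element $z=(r_0r_1)^3$ is central in $[6,3]_{(2,0)}\cong[3,3]\times C_2$ and commutes with $r_3$. Replacing $r_0$ by $r_0z$, we find that $G\cong[3,3,6]^+\times\langle z\rangle$, with $P$ in the first factor. That factor is $PGL_2(\Z[\omega])$, with $P$ as its upper triangular subgroup (see \cite{go}). Reduction modulo $t$ shows that $K\cap P=N$. Lemma~\ref{maxcrit}, applied to the first factor with $B=[3,3]^+$, then gives existence. The polytope is finite just when G\"orner's universal tessellation of type $\{3,3,6\}$ and cusp modulus $t$ has finite volume. The four values are the chiral entries for this type in \cite[Table 1]{go}.

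(c) In the first two cases the subgroup $\langle r_0,r_1r_0r_1\rangle$, isomorphic to $C_2^2$ or $S_3$, is normal in the small torus group and commutes with $r_3$. It is thus normal in $\widehat G$, and is centralized by all sixth powers. Hence $r_0r_1\in G$ acts on the sixth powers of the translations in $P$ as the reflection $r_1$ does. Existence would force $t$ to divide $6\bar t$.

For the type $\{3,6,3\}$ put $x_0=r_0$, $x_1=r_1$, $x_2=r_2x_1r_2$ and $x_3=r_3x_2r_3$. The group $\langle r_2,r_3\rangle$ fixes $x_0$ and permutes $x_1,x_2,x_3$. If $s=(1,1)$, then $(x_0x_ix_j)^2=1$ for $1\leq i<j\leq3$. So the elements $x_0x_i$ commute, and the translation $(x_1x_2x_3)^2$, with parameter $(3,0)$, is trivial. If $s=(2,0)$, then $x_0,x_i,x_j$ satisfy the relations of three transpositions of $S_4$ with a common point. So $x_1$ commutes with $x_0x_2x_0$ and $x_0x_3x_0$, and hence with $x_2x_3x_2$. The translation $(x_1x_2x_3x_2)^2$, with parameter $(2,2)$, is then trivial. In both cases existence would force $t$ to divide $6$. Now Lemma~\ref{regtest} applies throughout. \eop

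\section{The enumeration}
\label{enum}

Table~\ref{tab} collects Theorems~\ref{generic}, \ref{finite}, \ref{exist} and \ref{threezero}--\ref{rest}. By duality it may also be read with $s$ and $t$ interchanged.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|c|l|}
\hline
Type & $s$ & $\U(s,t)$, where $t=(b,c)$ and $s$ or $t$ is chiral\\
\hline\hline
$\{4,4,4\}$ & $(2,0)$ & does not exist\\
 & $(2,1)$ & group order divides $480$; exists only if $|t|^2$ divides $120$\\
 & $(2,2)$ & exists just when $\gcd(b,c)\geq4$, and is then infinite\\
 & $(3,0)$ & exists and is infinite if $b^2+c^2\geq79$\\
 & $(3,1)$ & exists and is infinite if $\max(b,c)\geq15$\\
 & $(3,2)$ & exists and is infinite if $\max(b,c)\geq8$\\
 & other & exists and is infinite if $\max(b,c)\geq6$\\
\hline
$\{3,6,3\}$ & $(1,1)$, $(2,0)$ & does not exist\\
 & $(2,1)$ & finite whenever it exists; exists for infinitely many $t$\\
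 & other & exists and is infinite if $b+c\geq6$\\
\hline
$\{6,3,6\}$ & $(1,1)$ & does not exist\\
 & $(2,0)$ & exists; finite just for $t=(2,1),(3,1),(3,2),(4,1)$\\
 & other & exists and is infinite if $b+c\geq6$\\
\hline
\end{tabular}
\caption{Universal chiral polytopes with toroidal facets and vertex-figures.}
\label{tab}
\end{table}

\begin{THM}
\label{main}
Every universal chiral polytope of type $\{3,6,3\}$ with facets $\{3,6\}_{(2,1)}$ or vertex-figures $\{6,3\}_{(2,1)}$ is finite, and there are infinitely many such polytopes. Only finitely many other universal locally toroidal chiral polytopes are finite. In each of these, every toroidal facet or vertex-figure has parameters $b,c\leq14$.
\end{THM}

\pf The first sentence follows from Theorems~\ref{finite} and \ref{exist}. For the types with two tori, the rest follows by applying Table~\ref{tab} to a polytope and to its dual. For the types with one torus, the group of the universal polytope is finite just when the corresponding universal regular tessellation in \cite{go} has finite volume. By the main theorem of \cite{go}, this requires $b,c\leq4$. \eop

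\begin{center}
\bf Concluding remarks
\end{center}
Two parts of the problem of Schulte and Weiss are not settled here. First, finitely many pairs of small tori fall below the bounds in Table~\ref{tab}. Some of them do give finite polytopes; for example, the two polytopes of type $\{4,4,4\}$ built from the mirror forms of $\{4,4\}_{(3,1)}$ have groups of orders $960$ and $2000$ (see \cite{sw3}). The bounds are unlikely to be sharp.

Second, Theorem~\ref{finite} proves finiteness without identifying the groups, and Theorem~\ref{exist} does not list every $t$ for which the polytope exists. Every subgroup of finite index in $G^0$ contains the normal closure of some $\tau^n$. Hence the groups $\Gamma((2,1),(n,0))$ are all congruence quotients if and only if every subgroup of finite index in this lattice is a congruence subgroup. Their exact determination is thus tied to the congruence subgroup problem for the anisotropic group $SU(L)$.

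\end{document}
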